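\documentclass[10pt]{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}

\title[Twisted Invariants of Non-Split Bundles]{Genus-Zero Twisted Gromov--Witten Invariants of Non-Split Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cIX}{\mathcal{IX}}
\newcommand{\bc}{\boldsymbol{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\un}{\mathrm{un}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Fl}{\mathrm{Fl}}
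\newcommand{\fr}[1]{\langle #1 \rangle}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator*{\Res}{Res}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newtheorem*{exaA}{Example A}
\newtheorem*{exaB}{Example B}

\begin{document}

\begin{abstract}
  Coates, Corti, Iritani, and Tseng computed the genus-zero Gromov--Witten invariants of an orbifold $\cX$, twisted by a direct sum of line bundles, by multiplying the terms of the $J$-function of $\cX$ by hypergeometric factors. We remove the assumption that the bundle splits. Given any vector bundle, we break each term of the $J$-function into finitely many pieces, on each of which the Chern roots have well-defined degrees. The usual hypergeometric factors, applied to these pieces, give a family on the twisted cone for every invertible multiplicative class. The pieces are defined by a determinantal formula and are computed from the ordinary invariants of $\cX$ by a recursion. A single decomposition can be chosen which serves all vector bundles on $\cX$. We deduce a quantum Lefschetz theorem for non-split bundles, and obtain $I$-functions for quotients of vector spaces by non-abelian finite groups.
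\end{abstract}

\maketitle

\section{Introduction}

A vector bundle $F$ on a manifold or orbifold $\cX$ determines a $K$-theory class $F_{0,n,d}$ on the moduli space $\cX_{0,n,d}$ of genus-zero stable maps, with fiber $H^0(\cC,\varphi^\star F)\ominus H^1(\cC,\varphi^\star F)$ at $\varphi\colon\cC\to\cX$. Given an invertible multiplicative characteristic class $\bc$, the integrals
\[
\int_{[\cX_{0,n,d}]^{\rm vir}}(\cdots)\,\bc(F_{0,n,d})
\]
are called \emph{twisted Gromov--Witten invariants}. In the two main situations where they arise, there is no reason for $F$ to be a sum of line bundles.

\begin{exaA}
  If $F$ is convex and $\bc$ is the equivariant Euler class, the non-equivariant limits of the twisted invariants are invariants of the zero locus of a transverse section of $F$. Sums of line bundles give only complete intersections.
\end{exaA}

\begin{exaB}
  If $G$ is a finite group, $F\to BG$ comes from a representation $V$, and $\bc$ is the inverse of the equivariant Euler class, the twisted invariants are the equivariant invariants of $[V/G]$. Here $F$ splits only if $G$ acts through an abelian group.
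\end{exaB}

The quantum Riemann--Roch theorem, due to Coates--Givental \cite{CG} for manifolds and to Tseng \cite{Tseng} for orbifolds, identifies the Lagrangian cone $\cL^\tw$ of the twisted theory with a linear transform of the cone $\cL^\un$ of the ordinary theory. For a sum of line bundles one can say much more. Coates--Corti--Iritani--Tseng \cite[Theorem~4.6]{CCIT}, extending the quantum Lefschetz theorems of \cite{CG,Tseng}, write the $J$-function of $\cX$ as a sum $\sum_\theta J_\theta$ over topological types of stable maps. They prove that $\sum_\theta M_\theta J_\theta$ lies on $\cL^\tw$, where $M_\theta$ is a finite product determined by the degrees of the summands of $F$ on a curve of type $\theta$. For a non-split bundle this formula has no evident meaning, as a Chern root does not have a degree.

In this paper we show that the formula holds for every vector bundle on every orbifold, once the decomposition of the $J$-function is refined. This is Theorem~\ref{thm:main} below. We construct a finite decomposition
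\[
J_\theta=\sum_\nu \pi_\star J_{\theta,\nu},
\]
where $\nu=(\nu_a)$ assigns a degree to each Chern root $x_a$ of $F$ and $\pi$ is the projection from a flag bundle on which the roots are defined, such that
\begin{equation}
  \label{eq:intro}
  \sum_\theta\sum_\nu\pi_\star\left(J_{\theta,\nu}\prod_{a}
  \frac{\prod_{b\le\nu_a,\ b-\nu_a\in\ZZ}\bc(x_a+bz)}{\prod_{b\le 0,\ b-\nu_a\in\ZZ}\bc(x_a+bz)}\right)
\end{equation}
lies on $\cL^\tw$. There is no positivity hypothesis on $F$, and no restriction on $\bc$ or on the isotropy groups of $\cX$. Furthermore:
\begin{itemize}
\item $J_{\theta,\nu}$ is obtained by inserting an explicit determinant into the integrals which define $J_\theta$;
\item $J_{\theta,\nu}$ is computed by a finite recursion from ordinary genus-zero invariants of $\cX$ and Chern classes;
\item the same pieces work for all $\bc$ and all tensor constructions on $F$, and they can be chosen to work for all bundles on $\cX$ at once (Corollary~\ref{cor:universal}).
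\end{itemize}
Theorem~4.6 of \cite{CCIT} is the case in which there is only one $\nu$ for each $\theta$. Some refinement is necessary: no modification $\sum_\theta M_\theta J_\theta$ of the usual kind exists for the tautological bundle on $\Gr(2,4)$ (Remark~\ref{rem:nogo}).

In one respect the result is less explicit than in the split case. The pieces are not read off linearly from the $J$-function. Their closed formula involves certain local invariants, and to compute these from the ordinary theory one must run the recursion, which is non-linear. There is also a family on $\cL^\tw$ which is linear in the $J$-function (Remark~\ref{rem:linear}), but its terms are not finite hypergeometric sums. We do not know a formula with both properties.

Series of the shape \eqref{eq:intro} are known when the target is a suitable GIT quotient by a non-abelian group and $F$ comes from a representation of that group. This is the abelian/non-abelian correspondence of Bertram, Ciocan-Fontanine, Kim, and Sabbah \cite{BCK,CKS}; see Webb \cite{Webb} for orbifold quotients and Coates--Lutz--Shafi \cite{CLS} for split flag bundles. There the degrees $\nu$ are supplied by the presentation of the target, whereas we use no presentation. Fan \cite{Fan} proved a quantum splitting principle of a different kind, which compares the invariants of a manifold with those of a projective bundle over it. The work closest to ours is that of Iritani--Koto \cite{IK} and Ciocan-Fontanine--Koto \cite{CK} on non-split projective and flag bundles over manifolds. From them we take the idea that the local theory of several copies of a negative bundle can stand in for a splitting. The series in Proposition~\ref{pro:recursion} is modelled on the big $I$-functions of Ciocan-Fontanine--Kim \cite{BigI}, and we pass from $\cL^\un$ to $\cL^\tw$ by the method of \cite{CG,CCIT}. The main new point is that, in rank $r$, products of at most $r-1$ Chern classes of an obstruction bundle are exactly what is needed to interpolate between splitting types.

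Sections~\ref{sec:prelim} and~\ref{sec:givental} fix notation, Section~\ref{sec:algebra} contains the interpolation argument, and Section~\ref{sec:main} proves the theorem. In Section~\ref{sec:lefschetz} we treat Example~A, proving a quantum Lefschetz theorem for non-split bundles. In Section~\ref{sec:local} we treat Example~B.

\section{Preliminaries}
\label{sec:prelim}

Our conventions for orbifold Gromov--Witten theory are those of \cite[Section~2]{CCIT}. The foundations can be found in \cite{AGV}.

\subsection{Orbifold Cohomology}

We use the following notation.

\begin{center}
  \begin{tabular}{lp{0.7\textwidth}}
    $\cX$ & a connected smooth proper Deligne--Mumford stack over $\CC$ whose coarse moduli space is projective. \\
    $\cIX=\coprod_{i\in\cI}\cX_i$ & the inertia stack and its components, with $\cX_0=\cX$. \\
    $I$ & the involution $(x,g)\mapsto(x,g^{-1})$ of $\cIX$. \\
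    $H$ & the even part of $H^\bullet(\cIX;\CC)$. \\
    $F_i^f$ & for a bundle $F$ on $\cX$ and $f\in[0,1)$, the eigenbundle of $F|_{\cX_i}$ on which $g$ acts by $e^{2\pi\sqrt{-1}f}$. \\
    $F^{\rm inv}$ & the bundle on $\cIX$ which restricts to $F^0_i$ on $\cX_i$. \\
    $\age_i(F)$ & the number $\sum_f f\rank F_i^f$. \\
    $\Lambda$ & the Novikov ring, completed using a K\"ahler class $\omega$. \\
    $\fr{b}$ & the fractional part of $b\in\QQ$.
  \end{tabular}
\end{center}

A class in $H^{2p}(\cX_i)$ has degree $p+\age_i(T\cX)$. Characteristic classes act on $H$ by the ordinary cup product. Odd classes can be included throughout with the usual signs. The stack $\cX$ is a quotient stack \cite{Kresch}, as is required in \cite{Tseng}.

\subsection{Twisted Gromov--Witten Invariants}

Write
\[
\bc(\cdot)=\exp\Big(\sum_{k\ge0}s_k\ch_k(\cdot)\Big),\qquad
\bc(x)=\exp\Big(\sum_{k\ge0}s_k\frac{x^k}{k!}\Big),
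\]
where the $s_k$ are formal variables. The invariants twisted by $(F,\bc)$ are
\[
\big\langle\alpha_1\psi^{k_1},\dots,\alpha_n\psi^{k_n}\big\rangle^\tw_{0,n,d}
=\int_{[\cX_{0,n,d}]^{\rm vir}}\bc(F_{0,n,d})\prod_{a=1}^n\ev_a^\star(\alpha_a)\,\psi_a^{k_a},
\]
and the twisted pairing on $H$ is $\int_{\cIX}\alpha\cup I^\star\beta\cup\bc(F^{\rm inv})$. One can twist by several pairs $(F,\bc)$ at once, multiplying their contributions to the integrand and to the pairing. In particular $F$ may be a difference of vector bundles. The superscript ``$\un$'' refers to $\bc=1$.

\begin{dfn}
  A genus-zero stable map with at least one marked point has \emph{type} $\theta=(d,m,i)$, where $m=(m_h)_{h\in\cI}$, if it has degree $d$, its last marked point maps to $I(\cX_i)$, and exactly $m_h$ of the other marked points map to $\cX_h$.
\end{dfn}

We let $\theta$ range over all triples with $d$ an effective class, $m\in\ZZ_{\ge0}^\cI$, and $i\in\cI$. We call $\theta$ \emph{effective} if it is the type of a stable map or is one of the \emph{unstable types} $(0,0,0)$ and $(0,1_h,h)$, where $1_h$ is the $h$th unit vector. For a vector bundle $E$ set
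\begin{equation}
  \label{eq:n}
  n_\theta(E)=\sum_{h\in\cI}m_h\age_h(E)-\age_i(E)-c_1(E)\cdot d .
\end{equation}
This is zero for the unstable types. Suppose that $\varphi\colon\cC\to\cX$ has type $\theta$ and that $\Sigma\subset\cC$ is the last marked gerbe. The age of $E$ at $\Sigma$ is $\rank E-\rank E_i^0-\age_i(E)$, so Riemann--Roch for twisted curves gives
\begin{equation}
  \label{eq:RR}
  \chi\big(\cC,\varphi^\star E(-\Sigma)\big)=\chi(\cC,\varphi^\star E)-\rank E_i^0=-n_\theta(E).
\end{equation}
Thus $n_\theta(E)$ is an integer whenever $\theta$ is effective.

\subsection{Semi-Negative Bundles}

We call $E$ \emph{semi-negative} if $E^\vee$ is nef. This means that, for every map from a smooth projective curve to $\cX$, each line subbundle of the pull-back of $E$ has degree at most zero.

\begin{lem}
  \label{lem:negative}\
  \begin{enumerate}
  \item Every vector bundle $F$ on $\cX$ has the form $E\otimes L$, where $E$ is semi-negative and $L$ is a line bundle.
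  \item If $E$ is semi-negative then the spaces $H^1(\cC,\varphi^\star E(-\Sigma))$ form a vector bundle $U$ of rank $n_\theta(E)$ on the moduli space of stable maps of type $\theta$. We have $\ch(E_{0,n,d})=\ev_n^\star\ch(E^{\rm inv})-\ch(U)$ there.
  \end{enumerate}
\end{lem}

\begin{proof}
  (1) Let $\PP(F)$ be the bundle of lines in $F$. A power of $\cO(1)$ descends to the coarse space of $\PP(F)$, and is relatively ample over the coarse space of $\cX$. Hence $\cO(1)\otimes L$ is nef if $L$ is the pull-back of a sufficiently ample line bundle. On a curve, any line subbundle of the pull-back of $F\otimes L^{-1}$ is pulled back from $\cO(-1)\otimes L^{-1}$, and so has degree at most zero.

  (2) A non-zero section of $\varphi^\star E$ over an irreducible component of $\cC$ has no zeroes, since otherwise it would span a line subbundle of positive degree on a smooth curve covering that component. As $\cC$ is connected, $H^0(\cC,\varphi^\star E(-\Sigma))=0$. Cohomology and base change, together with \eqref{eq:RR}, gives the first statement. The second follows from the exact sequence for restriction to $\Sigma$.
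\end{proof}

\section{Givental's Symplectic Formalism}
\label{sec:givental}

We use the cones of \cite{Givental}, in the form made precise in \cite[Appendix~B]{CCIT}. To save signs we replace $z$ by $-z$ in their definition.

\subsection{Cones and $J$-Functions}

Let $R$ be a ring of formal power series over $\Lambda$, whose variables include the parameters of the twist. We consider power series $\bff$ in $Q$ and the variables of $R$ with coefficients in $H[z,z^{-1}]$. Write $[\bff]_+$ and $[\bff]_-$ for the parts of $\bff$ involving non-negative and negative powers of $z$. Such a series is an $R$-valued point of $\cL^\tw$ if $\bt(z):=[\bff]_+-z$ vanishes modulo the maximal ideal of $R$ and
\begin{equation}
  \label{eq:cone}
  [\bff]_-=\sum_{n,d,\alpha}\frac{Q^d}{n!}
  \Big\langle\bt(-\psi),\dots,\bt(-\psi),\frac{\gamma_\alpha}{z-\psi}\Big\rangle^\tw_{0,n+1,d}\gamma^\alpha .
\end{equation}
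Here $\{\gamma_\alpha\}$ and $\{\gamma^\alpha\}$ are dual bases for the twisted pairing, and the terms with $d=0$ and $n\le1$ are omitted. Thus a point of $\cL^\tw$ is determined by its non-negative part. Likewise a tangent vector at a given point is an $R$-linear function of its non-negative part.

The \emph{$J$-function} $J^\tw(\tau,z)$ is the point with $\bt=\tau$, where $\tau=\sum_h\tau_h$ and $\tau_h$ is a general element of the even cohomology of $\cX_h$. For $\theta=(d,m,i)$, the \emph{$\theta$-part} of a series is the part which is supported on $\cX_i$, has degree $d$ in $Q$, and is homogeneous of degree $m_h$ in each $\tau_h$. Let $J_\theta$ be the $\theta$-part of $J^\un$. The unstable types give the terms $z$ and $\tau_h$, and every other $J_\theta$ is a sum of integrals over stable maps of type $\theta$.

\subsection{Flows on the Untwisted Cone}

Let $\bff$ be a point of $\cL^\un$, let $T_\bff$ be the tangent space there, and let $v$ be one of the variables of $R$. It is shown in \cite[Appendix~B]{CCIT} that
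\begin{equation}
  \label{eq:tangent}
  \bff\in T_\bff,\qquad \partial_v\bff\in T_\bff,\qquad zT_\bff\subset T_\bff,\qquad z\partial_vT_\bff\subset T_\bff .
\end{equation}
The next lemma isolates the argument used in the proof of \cite[Theorem~4.6]{CCIT}; see also \cite{CG,IK}.

\begin{lem}
  \label{lem:flow}
  Let $R=\Lambda[\![v_1,\dots,v_p]\!]$, and let $\cD$ be an operator of one of the following forms:
  \begin{itemize}
  \item[(i)] $z^{-1}P(z\partial_{v_1},\dots,z\partial_{v_p},z)$, where $P$ is a polynomial with complex coefficients and no constant term;
  \item[(ii)] $\rho/z+\partial_\rho+\xi$, where $\rho\in H^2(\cX)$, $\partial_\rho Q^d=(\rho\cdot d)Q^d$, and $\xi$ is a linear vector field in $v_1,\dots,v_p$.
  \end{itemize}
  If $\bff$ is an $R$-valued point of $\cL^\un$ then $e^{s\cD}\bff$ is an $R[\![s]\!]$-valued point of $\cL^\un$.
\end{lem}

\begin{proof}
  We claim that $\cD\bg\in T_\bg$ for every $R[\![s]\!]$-valued point $\bg$ of $\cL^\un$. In case (i) this follows from \eqref{eq:tangent}. In case (ii), write $[\bg]_+=z+\bt$. The Divisor Equation \cite[Theorem~8.3.1]{AGV}, applied to \eqref{eq:cone}, shows that $(\rho/z+\partial_\rho)\bg$ is the tangent vector with non-negative part $\rho+[\rho\bt/z]_++\partial_\rho\bt$. The vector $\xi\bg$ is tangent by \eqref{eq:tangent}.

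  Now put $\bff_s=e^{s\cD}\bff$, and let $\bg$ be the point of $\cL^\un$ with $[\bg]_+=[\bff_s]_+$. Suppose that $\bff_s-\bg=O(s^k)$, as is the case for $k=1$. Then
  \[
  \partial_s(\bff_s-\bg)=(\cD\bg-\partial_s\bg)+O(s^k).
  \]
  The left-hand side involves only negative powers of $z$. The tangent vector $\cD\bg-\partial_s\bg$ therefore has non-negative part $O(s^k)$, and so is itself $O(s^k)$. Hence $\bff_s-\bg=O(s^{k+1})$, and by induction $\bff_s=\bg$.
\end{proof}

\section{Interpolation Between Splitting Types}
\label{sec:algebra}

This section is purely algebraic. Fix an integer $r\ge1$ and a rational number $n$, and let $p_k$ denote the $k$th power sum.

\subsection{A Basis}

Consider the graded rings
\[
A=\CC[u_1,\dots,u_r]^{S_r}[z],\qquad B_n=A[\kappa_2,\dots,\kappa_r],
\]
where $\deg u_a=\deg z=1$ and $\deg\kappa_k=k-1$. We regard symmetric polynomials in further variables $y_1,\dots,y_r$ as elements of $B_n$ by setting
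\begin{equation}
  \label{eq:y}
  p_1(y)=p_1(u)-nz,\qquad p_k(y)=p_k(u)+z\kappa_k\quad(2\le k\le r).
\end{equation}
Then $(h(y)-h(u))/z\in B_n$ for every symmetric polynomial $h$ with coefficients in $\CC[z]$. For $\bn\in\ZZ^r$ with $\sum_a n_a=n$, the substitution $y_a=u_a-n_az$ defines an $A$-algebra homomorphism
\[
B_n\to\CC[u_1,\dots,u_r,z],\qquad \beta\mapsto\beta(\bn).
\]
(For $n\in\ZZ$, $B_n$ is the equivariant cohomology of a component of the affine Grassmannian of $GL_r$ \cite{BF}, and these maps are the restrictions to fixed points. We will not need this.)

For $k\ge0$ let $g_k(x)$ be the part of $e^x/(1-e^{-z})$ which is homogeneous of degree $k$ in $x$ and $z$. Then $zg_k(x)$ is a homogeneous polynomial of degree $k+1$, and
\begin{equation}
  \label{eq:g}
  zg_k(x)=\frac{x^{k+1}}{(k+1)!}+O(z),\qquad g_k(x)-g_k(x-z)=\frac{x^k}{k!}.
\end{equation}
Define elements $w_k,e_k\in B_n$ of degree $k$ by
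\[
w_k=\sum_{a=1}^r\big(g_k(u_a)-g_k(y_a)\big),\qquad
e(t)=\sum_{k\ge0}e_kt^k=\exp\Big(\sum_{k\ge1}(-1)^{k-1}(k-1)!\,w_kt^k\Big).
\]
If every $n_a$ is non-negative then \eqref{eq:g} gives
\begin{equation}
  \label{eq:eatn}
  \sum_{k\ge0}e_k(\bn)\,t^k=\prod_{a=1}^r\prod_{q=0}^{n_a-1}\big(1+t(u_a-qz)\big).
\end{equation}
Let $\mu$ range over partitions with at most $r-1$ parts, and put $e_\mu=e_{\mu_1}\cdots e_{\mu_{r-1}}$.

\begin{lem}
  \label{lem:basis}
  For each $D\ge0$, the elements $e_\mu$ with $|\mu|=D$ and the monomials $\kappa^\alpha$ of degree $D$ are related by an invertible complex matrix, modulo $A$-linear combinations of monomials in the $\kappa_k$ of degree less than $D$. In particular, the $e_\mu$ form an $A$-basis for $B_n$.
\end{lem}

\begin{proof}
  By homogeneity it suffices to work modulo the ideal generated by the elements of $A$ of positive degree. By \eqref{eq:g},
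  \[
  w_k\equiv-\frac{p_{k+1}(y)-p_{k+1}(u)}{(k+1)!\,z}.
  \]
  For $1\le k<r$ this is $-\kappa_{k+1}/(k+1)!$. For $k\ge r$ it is congruent to zero, because $p_{k+1}$ is then a polynomial in $p_1,\dots,p_r$ with no constant or linear terms. Let $m_\mu$ denote the monomial symmetric polynomials in $t_1,\dots,t_{r-1}$. We find that
  \[
  \sum_\mu e_\mu m_\mu(t)=e(t_1)\cdots e(t_{r-1})\equiv
  \exp\Big(\sum_{k=1}^{r-1}\frac{(-1)^k}{k(k+1)}\,\kappa_{k+1}\,p_k(t)\Big).
  \]
  Both the $m_\mu$ and the monomials in $p_1(t),\dots,p_{r-1}(t)$ are bases for the symmetric polynomials in $r-1$ variables. Comparing terms of degree $D$ in $t$ proves the lemma.
\end{proof}

\subsection{A Partition of Unity}

Now let $n$ be a non-negative integer, and let $\bn$ range over the vectors in $\ZZ_{\ge0}^r$ with sum $n$. Introduce variables $\epsilon_1,\dots,\epsilon_n$ with $\deg\epsilon_k=k$, set $\epsilon_0=1$, and set $\epsilon_k=0$ for $k>n$. By Lemma~\ref{lem:basis} there is a unique $A$-linear map
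\[
B_n\to A[\epsilon_1,\dots,\epsilon_n],\qquad\beta\mapsto\overline{\beta},
\]
which sends $e_\mu$ to $\epsilon_\mu=\epsilon_{\mu_1}\cdots\epsilon_{\mu_{r-1}}$. It preserves degrees. Put
\[
P(\lambda)=\sum_{k=0}^n\epsilon_k\lambda^{n-k},\qquad
P_\bn(\lambda)=\prod_{a=1}^r\prod_{q=0}^{n_a-1}(\lambda+u_a-qz),
\]
write $\bn+1=(n_1+1,\dots,n_r+1)$, and define
\begin{equation}
  \label{eq:Omega}
  \Omega_\bn=\prod_{a<c}\big(u_a-u_c-(n_a-n_c)z\big)\cdot
  \det_{1\le a,b\le r}\left(\sum_{q=0}^{n_a}\ \Res_{\lambda=qz-u_a}
  \frac{\lambda^{r-b}P(\lambda)}{P_{\bn+1}(\lambda)}\,d\lambda\right).
\end{equation}
This is a polynomial in the $\epsilon_k$ with coefficients in $\CC(u_1,\dots,u_r,z)$. It solves a rational analogue of the interpolation problem studied by Ito--Noumi \cite{IN}.

\begin{lem}
  \label{lem:interpolation}\
  \begin{enumerate}
  \item For every $\beta\in B_n$ we have $\overline{\beta}=\sum_\bn\beta(\bn)\,\Omega_\bn$. In particular $\sum_\bn\Omega_\bn=1$.
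  \item The denominator of $\Omega_\bn$ is a product of factors $z$ and $u_a-u_c+kz$ with $a<c$ and $k\in\ZZ$. Each factor $u_a-u_c$ occurs at most once.
  \end{enumerate}
\end{lem}

\begin{proof}
  (1) The rational function in column $b$ of \eqref{eq:Omega} is asymptotic to $\lambda^{-b}$ at infinity, so the rows of the matrix sum to $(1,0,\dots,0)$. The determinant is thus equal to the minor with $2\le a,b\le r$. It follows that $\Omega_\bn$ lies in the $\CC(u,z)$-span $\mathcal{V}$ of the $\epsilon_\mu$.

  Suppose that we specialize $P$ to $P_{\bn'}$ with $\bn'\ne\bn$. Then $n'_a>n_a$ for some $a$, and row $a$ vanishes. If instead $P=P_\bn$, put $\lambda_a=n_az-u_a$. Then $P/P_{\bn+1}=\prod_a(\lambda-\lambda_a)^{-1}$, and the $(a,b)$ entry is $\lambda_a^{r-b}/\prod_{c\ne a}(\lambda_a-\lambda_c)$. By Vandermonde's formula the determinant is $\prod_{a<c}(\lambda_c-\lambda_a)^{-1}$, which cancels the first factor in \eqref{eq:Omega}. Therefore
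  \[
  \Omega_\bn\big|_{P=P_{\bn'}}=\delta_{\bn,\bn'}.
  \]
  The dimension of $\mathcal{V}$ and the number of vectors $\bn$ are both $\binom{n+r-1}{r-1}$. Hence the $\Omega_\bn$ form a basis for $\mathcal{V}$, dual to the specializations $P=P_\bn$. Finally, $\overline{\beta}$ lies in $\mathcal{V}$, and by \eqref{eq:eatn} its value at $P=P_\bn$ is $\beta(\bn)$.

  (2) The poles in $\lambda$ are simple, and computing the residues gives the first statement. Along $u_a=u_c$ only rows $a$ and $c$ can be singular, and each has at most a simple pole. The sum of these two rows is an integral over a contour enclosing both strings of poles, so it is regular at a general point of $u_a=u_c$. The determinant therefore has at most a simple pole there.
\end{proof}

\begin{exa}
  \label{exa:rank2}
  For $r=2$ we have $e_1=(nz-\kappa_2)/2$. If also $n=1$ then
  \[
  \Omega_{(1,0)}=\frac{\epsilon_1-u_2}{u_1-u_2},\qquad
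  \Omega_{(0,1)}=\frac{\epsilon_1-u_1}{u_2-u_1}.
  \]
\end{exa}

For $r=1$ we have $B_n=A$ and $\Omega_\bn=1$. In this case we allow $n$ to be any integer and take $\bn=(n)$, $\Omega_\bn=1$, $\overline{\beta}=\beta$. Lemma~\ref{lem:interpolation} then holds trivially.

\section{Arbitrary Twists in Genus Zero}
\label{sec:main}

Fix a vector bundle
\[
E=E^{(1)}\oplus\cdots\oplus E^{(l)},\qquad r_j=\rank E^{(j)},\qquad r=r_1+\cdots+r_l,
\]
such that \emph{each $E^{(j)}$ is either a line bundle or semi-negative}. Let $V$ be a virtual representation of $GL_{r_1}\times\cdots\times GL_{r_l}$, and let $F=V(E)$ be the associated virtual bundle. By Lemma~\ref{lem:negative}(1), every vector bundle $F$ arises in this way with $l=2$. Sums and products over $\chi$ will run over the weights of $V$, counted with multiplicity. We regard each weight as a linear form on $\ZZ^r$.

On a component $\cX_i$, let $x=(x_1,\dots,x_r)$ be Chern roots for the eigenbundles of $E^{(1)},\dots,E^{(l)}$, arranged in $l$ blocks. Let $f_a\in[0,1)$ label the eigenbundle to which $x_a$ belongs, and put
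\begin{equation}
  \label{eq:u}
  u_a=x_a-f_az .
\end{equation}
The Chern roots of $F$ on $\cX_i$ are the $\chi(x)$, and $\chi(x)$ belongs to the eigenbundle labelled by $\fr{\chi(f)}$.

\subsection{Orbifold Quantum Riemann--Roch}

Put $g(x)=\sum_{k\ge0}s_kg_k(x)$. With our sign convention, Tseng's theorem as recalled in \cite[Theorem~4.1]{CCIT} takes the following form. His result does not assume that $F$ splits.

\begin{thm}[{\cite[Corollary~1]{Tseng}}]
  \label{thm:QRR}
  We have $\cL^\tw=\Delta\,\cL^\un$, where $\Delta$ acts on the cohomology of $\cX_i$ as multiplication by
  \[
  \Delta_i=\exp\Big(-\sum_\chi g\big(\chi(x)-\fr{\chi(f)}z\big)\Big).
  \]
\end{thm}

When one twists by several pairs $(F,\bc)$ at once, the same statement holds with $\Delta$ equal to the product of the corresponding operators; see \cite[Theorem~1.1]{Tonita}.

\subsection{A Family of Elements of $\cL^\tw$}

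For each type $\theta=(d,m,i)$ we apply Section~\ref{sec:algebra} to each block, taking $r_j$ for $r$ and $n_\theta(E^{(j)})$ for $n$, and form tensor products over $\CC[z]$. This gives rings $A\subset B_\theta$, and an $A$-basis $\{e_\mu\}$ for $B_\theta$ indexed by $l$-tuples of partitions. We mark the variables of the $j$th block with a superscript $(j)$. The ring $A$ acts on $H^\bullet(\cX_i)[z,z^{-1}]$ through \eqref{eq:u}.

\begin{dfn}
  Let $\theta$ be effective. A \emph{splitting type} for $\theta$ is a vector $\nu=-f-\bn$, where $\bn\in\ZZ^r$, the entries of $\bn$ in the $j$th block sum to $n_\theta(E^{(j)})$, and these entries are non-negative if $r_j\ge2$. Let $S_\theta$ be the finite set of splitting types. For $\nu\in S_\theta$, let $\Omega_\nu$ be the product over the blocks of the polynomials \eqref{eq:Omega}.
\end{dfn}

Note that $u-\bn z=x+\nu z$. We write $\beta(\nu)$ for $\beta(\bn)$.

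Suppose that $\theta$ is effective and that $h$ is a polynomial in the variables $\epsilon^{(j)}_k$ with $r_j\ge2$. Let $U^{(j)}$ be the bundle associated to $E^{(j)}$ by Lemma~\ref{lem:negative}(2). We define $J_\theta[h]$ by substituting
\[
\epsilon_k^{(j)}=c_k\big(U^{(j)}\big)
\]
in $h$ and inserting the result into the integrals which define $J_\theta$. For unstable $\theta$ there are no such variables, and $J_\theta[1]=J_\theta$. We extend this notation linearly over functions of $x$ and $z$.

Let $\pi\colon\Fl_i\to\cX_i$ be the fiber product of the complete flag bundles of the eigenbundles of the $E^{(j)}$, so that $x_a\in H^2(\Fl_i)$. Let $\delta$ be the product of the $x_a-x_c$ over all pairs $a<c$ which belong to the same eigenbundle of the same $E^{(j)}$. Up to sign this is the Euler class of the relative tangent bundle, and we rescale it so that $\pi_\star\delta=1$. Treat the $x_a$ as indeterminates. By Lemma~\ref{lem:interpolation}(2), the only denominators in $\delta\,\Omega_\nu$ are $z$ and factors $x_a-x_c+kz$ with $k\in\QQ\setminus\{0\}$. These are invertible in $H^\bullet(\Fl_i)[z,z^{-1}]$, so we can define
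\begin{equation}
  \label{eq:pieces}
  J_{\theta,\nu}=J_\theta\big[\delta\,\Omega_\nu\big],
\end{equation}
which takes values in $H^\bullet(\Fl_i)[z,z^{-1}]$. It does not depend on $V$ or $\bc$. Lemma~\ref{lem:interpolation}(1) and the projection formula give
\begin{equation}
  \label{eq:sum}
  \sum_{\nu\in S_\theta}\pi_\star\big(\beta(\nu)\,J_{\theta,\nu}\big)=J_\theta\big[\,\overline{\beta}\,\big]
  \qquad\text{for all }\beta\in B_\theta[z^{-1}].
\end{equation}

The \emph{modification factor} is the finite product
\[
M_\nu(z)=\prod_\chi
\frac{\prod_{b\le\chi(\nu),\ \fr{b}=\fr{\chi(\nu)}}\bc\big(\chi(x)+bz\big)}
{\prod_{b\le0,\ \fr{b}=\fr{\chi(\nu)}}\bc\big(\chi(x)+bz\big)},
\]
and we set
\[
I^\tw(\tau,z)=\sum_{\theta\ \text{effective}}\ \sum_{\nu\in S_\theta}\pi_\star\big(M_\nu(z)\,J_{\theta,\nu}\big).
\]

\begin{thm}
  \label{thm:main}\
  \begin{enumerate}
  \item For each effective type $\theta$ we have $J_\theta=\sum_{\nu\in S_\theta}\pi_\star J_{\theta,\nu}$.
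  \item For every $V$ and every $\bc$, the family $\tau\mapsto I^\tw(\tau,z)$ lies on the cone $\cL^\tw$ of the theory twisted by $(V(E),\bc)$.
  \item Each $J_{\theta,\nu}$ is determined by the untwisted genus-zero invariants of $\cX$ and the Chern classes of the eigenbundles of the $E^{(j)}$, through finitely many steps of the recursion in Proposition~\ref{pro:recursion}.
  \end{enumerate}
\end{thm}

\begin{rem}
  If every $E^{(j)}$ is a line bundle then $S_\theta$ has one element and $J_{\theta,\nu}=J_\theta$. Taking $F=E$ recovers \cite[Theorem~4.6]{CCIT}. Taking $F=E^{(1)}\otimes E^{(2)}$ as in Lemma~\ref{lem:negative}(1) gives \eqref{eq:intro}.
\end{rem}

\subsection{The Proof of Theorem~\ref{thm:main}}

We first construct linear functionals on the rings $B_\theta$ using only the untwisted theory. We then show that they produce points of every twisted cone. Finally, we identify them with \eqref{eq:sum} by considering one particular twist.

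Let $H_\theta$ be the $A$-module of $H[z,z^{-1}]$-valued polynomials in $Q$ and $\tau$ which are equal to their $\theta$-part. An $A$-linear map $B_\theta\to H_\theta$ extends uniquely to $B_\theta[z^{-1}]$, and we apply it to power series term by term. Introduce variables $\sigma_{jk}$, $2\le k\le r_j$, and $t_{jb}$, $1\le b<r_j$, and put
\[
\sigma\cdot p(y)=\sum_{j=1}^l\sum_{k=2}^{r_j}\sigma_{jk}\,p_k\big(y^{(j)}\big),\qquad
\be(t)=\prod_{j=1}^l\prod_{b=1}^{r_j-1}e^{(j)}(t_{jb}).
\]
The coefficients of $\be(t)$ are the basis elements $e_\mu$.

\begin{pro}
  \label{pro:recursion}
  There is a unique collection of $A$-linear maps $\Phi_\theta\colon B_\theta\to H_\theta$, one for each type $\theta$, such that:
  \begin{itemize}
  \item[(a)] $\cJ=\sum_\theta\Phi_\theta\big(e^{\sigma\cdot p(y)/z}\big)$ is a $\Lambda[\![\tau,\sigma]\!]$-valued point of $\cL^\un$;
  \item[(b)] $\big[\sum_\theta\Phi_\theta(\be(t))\big]_+=z+\tau$.
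  \end{itemize}
\end{pro}

\begin{proof}
  The unknowns are the values $\Phi_\theta(\kappa^\alpha)$ on monomials. Define the \emph{order} of the pair $(\theta,\alpha)$ to be $\omega\cdot d+\sum_hm_h+\deg\kappa^\alpha$. There are finitely many pairs of order less than any given bound. In order zero the conditions say that $\Phi_{(0,0,0)}(1)=z$ and that $\Phi_{(0,0,i)}(1)=0$ for $i\ne0$. We show that in each positive order they determine the unknowns from those of lower order, and impose no further constraint.

  Let $\cJ_{\theta,\alpha}$ be the coefficient of $\sigma^\alpha$ in the $\theta$-part of $\cJ$. By \eqref{eq:y} we have $e^{\sigma\cdot p(y)/z}=e^{\sigma\cdot p(u)/z}e^{\sigma\cdot\kappa}$, so
  \[
  \cJ_{\theta,\alpha}=\frac{\Phi_\theta(\kappa^\alpha)}{\alpha!}+(\text{terms involving unknowns of lower order}).
  \]
  Condition (a) is equation \eqref{eq:cone} for the untwisted theory, with $\bt=[\cJ]_+-z$. Each term on the right-hand side of \eqref{eq:cone} either has $d\ne0$ or contains at least two copies of $\bt$, and $\bt$ has no term of order zero. The $(\theta,\alpha)$-coefficient of that side therefore involves only unknowns of lower order. So (a) amounts to one equation for each $(\theta,\alpha)$, giving $[\Phi_\theta(\kappa^\alpha)]_-$ in terms of unknowns of lower order.

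  Condition (b) prescribes $[\Phi_\theta(e_\mu)]_+$ for each $\theta$ and $\mu$. By Lemma~\ref{lem:basis}, the equations with $\deg e_\mu=D$ are equivalent to one equation for each $\kappa^\alpha$ of degree $D$, giving $[\Phi_\theta(\kappa^\alpha)]_+$ in terms of unknowns of lower order. Existence and uniqueness follow by induction.
\end{proof}

Condition (a) takes the place of the Divisor Equation for the higher Chern classes of $E$.

\begin{pro}
  \label{pro:twist}
  Suppose that $A$-linear maps $\Phi_\theta\colon B_\theta\to H_\theta$ satisfy \textup{(a)}. Then, for every $V$ and $\bc$,
  \begin{equation}
    \label{eq:twisted}
    \sum_{\theta=(d,m,i)}\Delta_i\,\Phi_\theta\Big(\exp\sum_\chi g\big(\chi(y)\big)\Big)
  \end{equation}
  lies on $\cL^\tw$. The same holds for a twist by several pairs $(V(E),\bc)$, with the exponents added.
\end{pro}

\begin{proof}
  Let $D_h$ be the Euler vector field in the variables $\tau_h$, let $\rho_j=c_1(E^{(j)})$, and put
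  \[
  \cD_j=\frac{\rho_j}{z}+\partial_{\rho_j}-\sum_{h\in\cI}\age_h\big(E^{(j)}\big)D_h .
  \]
  By \eqref{eq:n}, \eqref{eq:y}, and \eqref{eq:u}, the operator $\cD_j$ acts on $H_\theta$ as multiplication by $p_1(y^{(j)})/z$. Introduce further variables $\sigma_{j1}$. Lemma~\ref{lem:flow}(ii) shows that
  \[
  \widetilde{\cJ}=e^{\sum_j\sigma_{j1}\cD_j}\cJ
  =\sum_\theta\Phi_\theta\Big(\exp\frac1z\sum_{j=1}^l\sum_{k=1}^{r_j}\sigma_{jk}\,p_k\big(y^{(j)}\big)\Big)
  \]
  lies on $\cL^\un$. Applying $z\,\partial/\partial\sigma_{jk}$ to $\widetilde{\cJ}$ multiplies the argument of each $\Phi_\theta$ by $p_k(y^{(j)})$.

  For $q\ge0$, the polynomial $z\sum_\chi g_q(\chi(y))$ is symmetric in each block of variables and is homogeneous of degree $q+1$. It is therefore a polynomial $P_q$, with no constant term, in $z$ and the $p_k(y^{(j)})$ with $1\le k\le r_j$. Note that $P_q$ does not depend on $\theta$. Apply Lemma~\ref{lem:flow}(i) to $z^{-1}P_q(z\partial_\sigma,z)$ for $q=0,1,2,\dots$ in turn. Each coefficient of \eqref{eq:cone} involves only finitely many of the $s_q$, so
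  \[
  \exp\Big(\frac1z\sum_{q\ge0}s_qP_q(z\partial_\sigma,z)\Big)\widetilde{\cJ}
  \]
  lies on $\cL^\un$. At $\sigma=0$ this series is $\sum_\theta\Phi_\theta\big(\exp\sum_\chi g(\chi(y))\big)$, and Theorem~\ref{thm:QRR} gives the result. For several twists, apply all of the corresponding operators before setting $\sigma=0$.
\end{proof}

\begin{pro}
  \label{pro:identify}
  Let $\Phi_\theta$ be as in Proposition~\ref{pro:recursion}. If $\theta$ is effective then $\Phi_\theta(\beta)=J_\theta\big[\,\overline{\beta}\,\big]$ for all $\beta\in B_\theta$. Otherwise $\Phi_\theta=0$.
\end{pro}

\begin{proof}
  Write $c_t=\sum_kt^kc_k$ for the Chern polynomial. Twist simultaneously by the pairs
  \[
  \Big(E^{(j)},\ \prod_{b=1}^{r_j-1}c_{t_{jb}}^{-1}\Big),\qquad r_j\ge2 .
  \]
  The $j$th pair has $s_0=0$ and $s_k=(-1)^k(k-1)!\sum_bt_{jb}^k$ for $k\ge1$. Its contribution to $\Delta_i\exp\sum_\chi g(\chi(y))$ is
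  \[
  \exp\Big(-\sum_{k\ge1}s_kw_k^{(j)}\Big)=\prod_{b=1}^{r_j-1}e^{(j)}(t_{jb}).
  \]
  Thus \eqref{eq:twisted} is equal to $\sum_\theta\Phi_\theta(\be(t))$. This lies on $\cL^\tw$ by Proposition~\ref{pro:twist}, and has non-negative part $z+\tau$ by (b). It is therefore $J^\tw(\tau,z)$.

  We can also compute $J^\tw$ from its definition. Its $\theta$-part vanishes unless $\theta$ is effective. Passing from the twisted dual basis to the untwisted one divides the integrand in \eqref{eq:cone} by $\ev_{n+1}^\star\bc(F^{\rm inv})$ for each pair $(F,\bc)$. By Lemma~\ref{lem:negative}(2), the class which remains is $\prod_{j,b}c_{t_{jb}}(U^{(j)})$. Since $U^{(j)}$ is a vector bundle of rank $n_\theta(E^{(j)})$, its Chern classes vanish above that degree, just as the $\epsilon_k^{(j)}$ do. Comparing coefficients of monomials in $t$ gives $\Phi_\theta(e_\mu)=J_\theta[\epsilon_\mu]$ for effective $\theta$, and $\Phi_\theta(e_\mu)=0$ otherwise. The $e_\mu$ form an $A$-basis for $B_\theta$, so the result follows.
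\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Part (1) is \eqref{eq:sum} with $\beta=1$. For (2), take $\beta=\exp\sum_\chi g(\chi(y))$. Propositions~\ref{pro:twist} and~\ref{pro:identify}, together with \eqref{eq:sum}, show that
  \[
  \sum_{\theta\ \text{effective}}\ \sum_{\nu\in S_\theta}\pi_\star\big(\Delta_i\,\beta(\nu)\,J_{\theta,\nu}\big)
  \]
  lies on $\cL^\tw$. Here
  \[
  \Delta_i\,\beta(\nu)=\exp\sum_\chi\Big(g\big(\chi(x)+\chi(\nu)z\big)-g\big(\chi(x)-\fr{\chi(f)}z\big)\Big).
  \]
  The number $-\fr{\chi(f)}$ is the largest $b\le0$ with $\fr{b}=\fr{\chi(\nu)}$, and \eqref{eq:g} gives $\exp\big(g(x)-g(x-z)\big)=\bc(x)$. Telescoping, we find that $\Delta_i\,\beta(\nu)=M_\nu(z)$. This proves (2).

  For (3), equation \eqref{eq:pieces} expresses $J_{\theta,\nu}$ as an explicit linear combination of finitely many classes $J_\theta[\epsilon_\mu]=\Phi_\theta(e_\mu)$. Each of these is reached after finitely many steps of the recursion.
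\end{proof}

The bundle $E$ can be chosen once and for all.

\begin{cor}
  \label{cor:universal}
  There is a choice of $E$, depending only on $\cX$, with the following property. For every vector bundle $F$ on $\cX$ there is a virtual representation $V$ such that, for every $\bc$, the family $I^\tw$ lies on the cone of the theory twisted by $(F,\bc)$.
\end{cor}

\begin{proof}
  By Theorem~\ref{thm:QRR}, the twisted cone depends on $F$ only through the classes $\ch_k(F_i^f)$. Only finitely many triples $(i,f,k)$ can occur, and $k!\ch_k(F_i^f)$ lies in the image of the finitely generated group $H^{2k}(\cX_i;\ZZ)$. As $F$ varies, the tuples $\big(\ch_k(F_i^f)\big)_{i,f,k}$ therefore generate a finitely generated abelian group. Choose bundles $F_1,\dots,F_N$ whose tuples generate it. Write $F_j=E_j\otimes L_j$ as in Lemma~\ref{lem:negative}(1), and take the $E_j$ and the $L_j$ as the summands of $E$. Any integer combination of the $F_j$ then has the form $V(E)$.
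\end{proof}

\begin{rem}
  \label{rem:linear}
  Condition (a) alone has an easier solution: let $\Phi_\theta(e^{\sigma\cdot p(y)/z})$ be the $\theta$-part of $J^\un\big(\tau+\sum\sigma_{jk}\,k!\ch_k(E^{(j)}),z\big)$. Proposition~\ref{pro:twist} then gives a family on $\cL^\tw$ which is obtained from $J^\un$ by applying a differential operator, as in \cite{IK}. For the equivariant Euler class its terms are in general infinite series in the inverse of the equivariant parameter. It is condition (b) which leads to finite sums.
\end{rem}

\begin{rem}
  \label{rem:euler}
  The equivariant Euler class $\bc(x)=\lambda+x$ and its inverse correspond to $e^{s_0}=\lambda^{\pm1}$ and $s_k=\pm(-1)^{k-1}(k-1)!\lambda^{-k}$ for $k\geq1$. This substitution is legitimate. Indeed, for $\bff=I^\tw$, the coefficient of each monomial in $Q$ and $\tau$ on either side of \eqref{eq:cone} is a Laurent polynomial in $e^{s_0}$ over $\CC[\![s_1,s_2,\dots]\!]$.
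\end{rem}

\section{Application 1: Genus-Zero Invariants of Zero Loci}
\label{sec:lefschetz}

In this section, except in Remark~\ref{rem:nogo}, $\bc$ is the equivariant Euler class. Suppose that $H^1(\cC,\varphi^\star F)=0$ for the stable maps under consideration. Then the twisted invariants become, at $\lambda=0$, invariants of the zero locus of a transverse section of $F$ \cite{KKP}.

\subsection{An Example: A Surface in $\Gr(2,4)$}

We illustrate the recursion in a case where the answer is classical. Let $\cX=\Gr(2,4)$, let $E$ be the tautological subbundle, and let $F=E^\vee\otimes\det E^\vee$. A general section of $F$ cuts out a del Pezzo surface $Y$ of degree $5$. Put $h=-c_1(E)$ and $\eta=p_2(x)=h^2-2c_2(E)$. We set $\tau=0$ and consider the type $\theta$ with $d=1$, for which $n_\theta(E)=1$. As $\cX$ is a quadric in $\PP^5$,
\[
J_\theta=Q\,\frac{z(2h+z)(2h+2z)}{(h+z)^6}=\frac{2Q}{z^3}\Big(1-\frac{3h}{z}+O(h^2)\Big).
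\]
The small quantum product of $h$ and $\eta$ is zero. The quantum differential equation thus shows that, at $\tau=0$, the derivative of the degree-one part of $J^\un$ in the direction $\eta$ vanishes. The coefficient of $\sigma Q$ in (a) now reads $[\Phi_\theta(\kappa_2)]_-=-\eta J_\theta/z$. By (b) and Example~\ref{exa:rank2},
\begin{equation}
  \label{eq:Gr}
  J_\theta[\epsilon_1]=\Phi_\theta(e_1)=\frac12\Big(z+\frac{\eta}{z}\Big)J_\theta .
\end{equation}

The splitting types are $(-1,0)$ and $(0,-1)$. At $\lambda=0$ we have
\[
M_{(-1,0)}=(h-x_1+z)(h-x_1+2z)(h-x_2+z),
\]
and $M_{(0,-1)}$ is obtained by exchanging $x_1$ and $x_2$. Discarding coefficients in $H^{\ge4}(\cX)$, we find that
\[
\sum_\nu M_\nu\Omega_\nu=2z^3+7hz^2-(z^2+3hz)\,\epsilon_1 ,
\]
and so
\[
I^\tw(0,z)\big|_{\lambda=0}=z+Q\Big(3+\frac{2h}{z}+O(z^{-2})\Big)+O(Q^2).
\]
The String Equation removes the term $3Q$. Hence the invariant $\langle h\rangle_{0,1,1}$ of $Y$ is $\int_Y2h^2=10$, which is the number of lines on $Y$.

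\begin{rem}
  \label{rem:nogo}
  Twist instead by $(E,c_t^{-1})$. Suppose that $\sum_\theta M_\theta J_\theta$ lies on $\cL^\tw$, where $M_\theta\in H[z][\![t]\!]$ and $M_\theta=1$ for $d=0$. For the type $\theta$ above, \eqref{eq:cone} gives $[M_\theta J_\theta]_-=J_\theta+tJ_\theta[\epsilon_1]$. Modulo $h$ we have $J_\theta=2Qz^{-3}$, so the left-hand side has a pole of order at most $3$. By \eqref{eq:Gr} the right-hand side contains $tQ\eta z^{-4}$, and $\eta$ is not a multiple of $h$. So no such factors $M_\theta$ exist.
\end{rem}

\subsection{A Quantum Lefschetz Theorem for Non-Split Bundles}

The following is the analogue of \cite[Corollary~5.1]{CCIT}. It applies to any nef bundle $F$, by taking $E=F^\vee$.

\begin{cor}
  \label{cor:lefschetz}
  Suppose that every $E^{(j)}$ is semi-negative and that $V$ is the dual of a polynomial representation. Let $F=V(E)$. Then
  \[
  I^\tw(\tau,z)=\sum_\theta\sum_{\nu\in S_\theta}\pi_\star\Bigg(J_{\theta,\nu}
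  \prod_\chi\ \prod_{\substack{0<b\le\chi(\nu)\\ \fr{b}=\fr{\chi(\nu)}}}\big(\lambda+\chi(x)+bz\big)\Bigg)
  \]
  lies on $\cL^\tw$, and each of its terms is polynomial in $\lambda$.

  Suppose in addition that $c_1(\cX)-c_1(F)$ is nef and that $\age_i(F)<\age_i(T\cX)$ for all $i\ne0$. Restrict $\tau$ to classes of degree at most $1$ supported on components $\cX_h$ with $\age_h(E)=0$. Then $I^\tw=a(\tau)z+G(\tau)+O(z^{-1})$, where $a$ is an invertible scalar and $G$ is cohomology-valued, and
  \[
  J^\tw\Big(\frac{G(\tau)}{a(\tau)},z\Big)=\frac{I^\tw(\tau,z)}{a(\tau)} .
  \]
\end{cor}

\begin{proof}
  All entries of $\nu$ and all coefficients of $\chi$ are non-positive, so $\chi(\nu)\ge0$. The first statement thus follows from Theorem~\ref{thm:main} and Remark~\ref{rem:euler}.

  For $\tau$ as in the second statement, \eqref{eq:n} shows that the entries of $\nu$ in the $j$th block sum to $c_1(E^{(j)})\cdot d$. Giving $\lambda$ and $z$ degree $1$, we get
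  \[
  \deg M_\nu=\sum_\chi\big(\chi(\nu)+\fr{\chi(f)}\big)=c_1(F)\cdot d+\age_i(F).
  \]
  By the virtual dimension formula, each coefficient of $J_\theta$ is homogeneous of degree at most $1-c_1(\cX)\cdot d$. As $\Omega_\nu$ has degree zero, each coefficient of the $\theta$-part of $I^\tw$ is homogeneous of degree at most $1+\age_i(F)$. Classes on $\cX_i$ have degree at least $\age_i(T\cX)$, and no negative powers of $\lambda$ occur. So the only terms with a positive power of $z$ are scalar multiples of $z$ supported on $\cX_0$, and $a=1$ at $Q=\tau=0$. Since $\cL^\tw$ is a cone, it contains $I^\tw/a$. This point has non-negative part $z+G/a$, which proves the last equality.
\end{proof}

On an orbifold a nef bundle need not be convex, and the comparison of virtual classes can then fail \cite{CGIJJM}. In that case Corollary~\ref{cor:lefschetz} is a statement about twisted invariants only. See Wang \cite{Wang} for results on non-convex hypersurfaces.

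\section{Application 2: Genus-Zero Local Invariants}
\label{sec:local}

Let $G\subset GL_r(\CC)$ be a finite group, let $\cX=BG$, and let $E$ be the bundle given by the defining representation. The pull-back of $E$ to a curve becomes trivial on a finite cover, so $E$ is semi-negative. The bundle $U$ is, up to a contribution from the last marked point, the dual of a Hurwitz--Hodge bundle. By Jarvis--Kimura \cite{JK}, $H$ is the center of the group algebra of $G$, and
\[
J^\un(\tau,z)=ze^{\tau/z}.
\]
The tangent space to $\cL^\un$ at this point consists of the series $e^{\tau/z}\bff$ with $[\bff]_-=0$. Taking $\bc$ to be the inverse of the equivariant Euler class in Theorem~\ref{thm:main} gives the following.

\begin{cor}
  \label{cor:local}
  For every polynomial representation $V$ of $GL_r$, the family
  \[
  I^\tw(\tau,z)=\sum_\theta\sum_{\nu\in S_\theta}\pi_\star\Bigg(J_{\theta,\nu}
  \prod_\chi\ \prod_{\substack{\chi(\nu)<b\le0\\ \fr{b}=\fr{\chi(\nu)}}}\big(\lambda+\chi(x)+bz\big)\Bigg)
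  \]
  lies on the $\CC^\times$-equivariant cone of $[V/G]$, where $\CC^\times$ acts by scaling. \qed
\end{cor}

The coefficients $J_{\theta,\nu}$ involve products of at most $r-1$ Chern classes of $U$, however large $V$ is. For $G\subset GL_2(\CC)$, for example, they involve only linear Hurwitz--Hodge integrals.

\subsection{An Example: $[\CC^3/S_3]$}

Let $G=S_3$ act on $\CC^2$ by the reflection representation. Let $T$ and $C$ be the sums of the transpositions and of the $3$-cycles, so that $T^2=3+3C$ and $TC=2T$. For $\tau=\xi T$ we have
\[
J^\un=z+\xi T+\frac{3\xi^2}{2z}(1+C)+\frac{9\xi^3}{6z^2}\,T+O(\xi^4).
\]
The possible values of $-\nu$ are as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{r||c|c|c|c}
\text{term} & \xi T & \xi^2 & \xi^2C & \xi^3T\\ \hline
-\nu & (\frac12,0) & (1,0),\ (0,1) & (\frac13,\frac23) & (\frac32,0),\ (\frac12,1)
\end{array}
\]
Write the last two pieces as $k\,\xi^3T/(6z^2)$ and $(9-k)\,\xi^3T/(6z^2)$ respectively. For the term $\xi^2$ we have $\Phi_\theta(e_1)=0$, as the moduli space has dimension zero. Hence
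\[
\frac1{z^2}\sum_\theta\Phi_\theta\big(p_2(y)\big)
=\frac{\xi T}{4}+\frac{3\xi^2}{2z}\Big(1+\frac{5C}{9}\Big)+\Big(k+\frac{45}{4}\Big)\frac{\xi^3T}{6z^2}+O(\xi^4).
\]
By (a), $z$ times this series is tangent to $\cL^\un$ at $J^\un$. The product of the series with $e^{-\xi T/z}$ therefore has no term in $z^{-2}$. This gives
\[
\frac16\Big(k+\frac{45}{4}\Big)-\frac{19}{6}+\frac98=0,
\]
and so $k=1$.

Now take $F=E\oplus\det E$, which realizes $S_3$ as a group of rotations of $\CC^3$. Corollary~\ref{cor:local} gives
\[
I^\tw=z+\xi T+\frac{3\xi^2}{2z}\big(\lambda^2+\lambda C\big)
+\frac{\xi^3}{6z^2}\Big(\big(\lambda-\tfrac z2\big)^2+8\lambda\big(\lambda-\tfrac z2\big)\Big)T+O(\xi^4).
\]
Modulo $\xi^4$ this is $J^\tw\big((\xi+\xi^3/24)T,z\big)$. The coefficient of $\xi^3T/z$ is $-5\lambda/6$, and the class dual to $T$ under the twisted pairing is $2\lambda T$. It follows that
\[
\langle T,T,T,T\rangle^{[\CC^3/S_3]}_{0,4,0}=-\frac52 .
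\]

\end{document}
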